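\documentclass[oneside]{amsart}

\usepackage[letterpaper,body={14.0cm,22.0cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\Ho}{\operatorname{H}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tra}{\operatorname{tra}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Schur multiplier of a central product]{A short proof of the bounds for the Schur multiplier of a central product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20J06}
\keywords{Central product, Schur multiplier, central extension, inflation}

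\begin{abstract}
Let $G$ be a central product of arbitrary groups $H$ and $K$, and let $D$ be a divisible abelian group. Hatui, Vermani and Yadav proved a reduction theorem for $\Ho^2(G,D)$ and placed this group between two groups built from quotients of $H$ and $K$. We give a short proof of these results. The lower bound comes from computing the kernel of one inflation map. The upper bound is the lower bound for a second central product, in which only $H'\cap K'$ is amalgamated.
\end{abstract}

\maketitle

\section{Introduction}

The group $\M(G)=\Ho^2(G,\mathbb{C}^{\times})$, now called the Schur multiplier of $G$, arose in Schur's work on projective representations \cite{IS04}. Its behaviour under direct products is described in \cite{IS07}, and under semidirect products in \cite{KT}.

A group $G$ is a central product of subgroups $H$ and $K$, amalgamating $A=H\cap K$, when these subgroups generate $G$ and commute elementwise. In that case $A$ is central and $G/A=H/A\times K/A$. For finite $G$, Wiegold \cite{JW} found a copy of $H/A\otimes K/A$ inside $\M(G)$. Here and below $X'$ is the derived subgroup of $X$, and $X\otimes Y$ stands for $X/X'\otimes_{\mathbb Z}Y/Y'$. Multipliers of central quotients of direct products were studied further by Eckmann, Hilton and Stammbach \cite{EHS} and by Ellis \cite{GE}.

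From now on $G$, $H$, $K$ and $A$ are as above, with no finiteness assumption, and $Z=H'\cap K'$. Thus $Z\le A$. We fix a divisible abelian group $D$, on which all groups act trivially. Our purpose is to give a simpler proof of the two main results of Hatui, Vermani and Yadav \cite{HVY}.

\begin{thma}
For every subgroup $B\le Z$, inflation induces an isomorphism
\[\Ho^2(G/B,D)/N_B\cong \Ho^2(G,D),\qquad\text{where } N_B\cong\Hom(B,D).\]
\end{thma}

\begin{thmb}
There are subgroups $L\cong\Hom\big((A\cap H')/Z,D\big)$, $M\cong\Hom\big((A\cap K')/Z,D\big)$ and $N\cong N_0\cong\Hom(Z,D)$ of the groups indicated below, and embeddings

\smallskip
{\rm (i)} $\big(\Ho^2(H/A,D)/L\oplus\Ho^2(K/A,D)/M\big)/N\oplus\Hom(H/A\otimes K/A,D)\hookrightarrow\Ho^2(G,D)$;

\smallskip
{\rm (ii)} $\Ho^2(G,D)\hookrightarrow\big(\Ho^2(H/Z,D)\oplus\Ho^2(K/Z,D)\big)/N_0\oplus\Hom(H\otimes K,D)$.
\end{thmb}

In \cite{HVY}, Theorem A is proved with free presentations and a criterion for the surjectivity of inflation. Theorem B is then obtained by passing to $G/Z$. This involves a diagram comparing the Iwahori--Matsumoto sequences of $G$, $H$ and $K$ together with an exact sequence of tensor products, a chase determining the kernel of a restriction map, and two further theorems locating $\Hom(Z,D)$ in the two bounds.

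The point of the present proof is that (ii) follows from (i) applied to another group. Let $P$ be the central product of $H$ and $K$ in which only $Z$ is amalgamated, and consider the inflation maps
\[\Ho^2(G/A,D)\longrightarrow\Ho^2(G,D)\longrightarrow\Ho^2(P,D).\]
The image of the first map is the lower bound. We compute it directly, without Theorem A and without passing to $G/Z$. The second map is injective because $P\to G$ is injective on $P'$. By Theorem A the lower bound for $P$ is all of $\Ho^2(P,D)$, and this is the upper bound for $G$. No free presentation or diagram chase is needed.

The ingredients have the following origins. The lemmas of Section 2 are classical. The commutator argument for Theorem A is the central extension form of the three subgroup lemma argument in \cite{HVY}. It is familiar from work on capable groups (see \cite{HH,AM}), a subject linked to the multiplier in \cite{BFS}. Formula \eqref{eq:tra} and the gluing of homomorphisms that follows it also occur in \cite{HVY}, and the case $A=Z$ of the resulting formula is \cite[Corollary 3.8]{HVY}. The passage from $G$ to $P$ is an isoclinism in the sense of Hall \cite{PH}, and refines the view of $G$ as a central quotient of $H\times K$ taken in \cite{EHS}. Our contribution is the direct derivation of (i) and the deduction of (ii) from it through $P$.

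Section 2 collects the standard facts that we need, and Section 3 contains the proofs. Two examples are given in Section 4.

\section{Notations and preliminaries}

For a group $X$ we write $X^*=\Hom(X,D)$ and $\Ho^2(X)=\Ho^2(X,D)$. Cocycles and sections are normalized. Since $D$ is divisible, a homomorphism into $D$ from a subgroup of an abelian group extends to the whole group. In particular, $D$ is a direct factor of any abelian group containing it.

A class $\xi=[f]\in\Ho^2(X)$ corresponds to a central extension $1\to D\to E\to X\to 1$, which splits exactly when $\xi=0$, and inflation corresponds to pulling back extensions \cite[Chapter IV]{KB}. If $x,y\in X$ commute, the commutator of any lifts $\tilde x,\tilde y\in E$ is
\[\pair{x}{y}_\xi:=[\tilde x,\tilde y]=f(x,y)-f(y,x)\in D.\]
Suppose that $U,V\le X$ commute elementwise. As the commutators of lifts are central in $E$, the usual commutator identities show that this pairing on $U\times V$ is a homomorphism in each variable. So it defines an element of $(U\otimes V)^*$, and
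\begin{equation}\label{eq:van}
\pair{U}{V'}_\xi=\pair{V}{U'}_\xi=0.
\end{equation}

Let $C$ be a central subgroup of $X$. Choose a section $s:X/C\to X$, with factor set $\sigma(u,v)=s(u)s(v)s(uv)^{-1}\in C$. The transgression of $\chi\in C^*$ is the class $\tra_X(\chi)=[\chi\circ\sigma]$, which does not depend on $s$. The Hochschild--Serre sequence \cite{HS}
\begin{equation}\label{eq:HS}
X^*\xrightarrow{\ \res\ }C^*\xrightarrow{\ \tra_X\ }\Ho^2(X/C)\xrightarrow{\ \inf\ }\Ho^2(X)
\end{equation}
is exact. Nothing else will be used without proof. For the first lemma compare \cite{IM}; the second is Schur's formula for a direct product.

\begin{lemma}\label{lem:inf}
Let $C$ be a central subgroup of $X$.

{\rm (a)} The rule $\chi|_{C\cap X'}\mapsto\tra_X(\chi)$, for $\chi\in C^*$, identifies $(C\cap X')^*$ with the kernel of $\inf:\Ho^2(X/C)\to\Ho^2(X)$.

{\rm (b)} A class $\xi\in\Ho^2(X)$ is inflated from $X/C$ if and only if $\pair{X}{C}_\xi=0$.
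\end{lemma}

\begin{proof}
(a) Since $C/(C\cap X')$ embeds in $X/X'$, an element of $C^*$ extends to $X$ exactly when it vanishes on $C\cap X'$. Also, restriction $C^*\to(C\cap X')^*$ is onto. Now apply \eqref{eq:HS}.

(b) An inflated cocycle vanishes on $X\times C$ and on $C\times X$, so the condition is necessary. If it holds, the preimage of $C$ in the extension $E$ of $\xi$ is central. This preimage is therefore of the form $D\times C_0$, with $C_0$ normal in $E$. Then $E/C_0$ is a central extension of $X/C$ by $D$ whose pullback to $X$ is $E$.
\end{proof}

\begin{lemma}\label{lem:schur}
For any groups $U$ and $V$ there is an isomorphism
\[\Ho^2(U)\oplus\Ho^2(V)\oplus(U\otimes V)^*\longrightarrow\Ho^2(U\times V)\]
taking $([f],[g],t)$ to the class of the cocycle
\[(u_1v_1,u_2v_2)\longmapsto f(u_1,u_2)+g(v_1,v_2)+t(u_1\otimes v_2).\]
\end{lemma}

\begin{proof}
Let $\theta$ send $\xi\in\Ho^2(U\times V)$ to its restrictions to $U$ and $V$ and its pairing on $U\times V$. This homomorphism is a left inverse of the given one. If $\theta(\xi)=0$, the extension of $\xi$ has splittings over $U$ and over $V$ whose images commute. Their product is a splitting over $U\times V$, so $\xi=0$. Hence the two maps are mutually inverse.
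\end{proof}

\section{Proofs}

We prove the reduction theorem first.

\begin{proof}[Proof of Theorem A]
Let $\xi\in\Ho^2(G)$. Since $B\le K'$ and $B\le H'$, \eqref{eq:van} gives $\pair{H}{B}_\xi=\pair{K}{B}_\xi=0$. Hence $\pair{G}{B}_\xi=0$. By Lemma \ref{lem:inf}, $\inf:\Ho^2(G/B)\to\Ho^2(G)$ is onto, with kernel $(B\cap G')^*=B^*$.
\end{proof}

Both parts of Theorem B come from the next computation.

\begin{prop}\label{prop:image}
The image of $\inf:\Ho^2(G/A)\to\Ho^2(G)$ is isomorphic to
\[\big(\Ho^2(H/A)/L\oplus\Ho^2(K/A)/M\big)/N\oplus(H/A\otimes K/A)^*,\]
where $L\cong\big((A\cap H')/Z\big)^*$, $M\cong\big((A\cap K')/Z\big)^*$ and $N\cong Z^*$.
\end{prop}

\begin{proof}
Use Lemma \ref{lem:schur} to write
\[\Ho^2(G/A)=\Ho^2(H/A)\oplus\Ho^2(K/A)\oplus(H/A\otimes K/A)^*,\]
and Lemma \ref{lem:inf}(a) to regard $(A\cap H')^*$ and $(A\cap K')^*$ as subgroups of the first two summands. The product of sections $H/A\to H$ and $K/A\to K$ is a section $G/A\to G$. Because $[H,K]=1$, its factor set is the product of their factor sets. Therefore
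\begin{equation}\label{eq:tra}
\tra_G(\chi)=\big(\tra_H(\chi),\,\tra_K(\chi),\,0\big)=\big(\chi|_{A\cap H'},\,\chi|_{A\cap K'},\,0\big)\qquad(\chi\in A^*).
\end{equation}
The subgroups $A\cap H'$ and $A\cap K'$ of the abelian group $A$ intersect in $Z$. So homomorphisms from them to $D$ that agree on $Z$ combine to a homomorphism on their product, which extends to $A$. By \eqref{eq:HS} and \eqref{eq:tra}, the kernel of inflation is thus $T\oplus 0$, where
\[T=\big\{(\varphi,\psi)\in(A\cap H')^*\oplus(A\cap K')^* : \varphi|_Z=\psi|_Z\big\}.\]
Restriction to $Z$ maps $T$ onto $Z^*$. Its kernel is $L\oplus M$, where $L\le(A\cap H')^*$ and $M\le(A\cap K')^*$ consist of the homomorphisms vanishing on $Z$. Factoring out first $L\oplus M$ and then $N=T/(L\oplus M)\cong Z^*$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition \ref{prop:image} gives (i). For (ii), put
\[P=(H\times K)/\{(z,z^{-1}) : z\in Z\}.\]
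This is a central product of copies of $H$ and $K$, and in $P$ both $H\cap K$ and $H'\cap K'$ equal $Z$. By Theorem A, applied to $P$, inflation $\Ho^2(P/Z)\to\Ho^2(P)$ is onto. Proposition \ref{prop:image}, applied to $P$, has $L=M=0$ and so yields
\begin{equation}\label{eq:P}
\Ho^2(P)\cong\big(\Ho^2(H/Z)\oplus\Ho^2(K/Z)\big)/N_0\oplus(H\otimes K)^*,\qquad N_0\cong Z^*.
\end{equation}
Here we have used $H/Z\otimes K/Z=H\otimes K$, which holds because $Z$ lies in $H'$ and in $K'$.

Multiplication induces an epimorphism $\pi:P\to G$. Its kernel consists of the cosets of the pairs $(a,a^{-1})$ with $a\in A$, so it is central. An element of $P'$ is represented by a pair $(h,k)\in H'\times K'$. If $hk=1$ in $G$, then $h=k^{-1}\in Z$, and the element is trivial. Thus $\Ker\pi\cap P'=1$, and $\inf:\Ho^2(G)\to\Ho^2(P)$ is injective by Lemma \ref{lem:inf}(a). With \eqref{eq:P}, this proves (ii).
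\end{proof}

We remark that the subgroups factored out are the same as in \cite{HVY}, and not merely isomorphic to them. Indeed, $L$ and $M$ are the images of $(A/Z)^*$ under transgression, that is, the kernels of inflation to $H/Z$ and to $K/Z$. The group $N$ is the image of $\tra_G(A^*)$ modulo $L\oplus M$, and $N_0=\{(\tra_H(\chi),\tra_K(\chi)):\chi\in Z^*\}$.

\section{Examples}

We illustrate the role of $P$ with $D=\mathbb{C}^{\times}$. The extreme cases are $Z=1$, where $P=H\times K$, and $Z=A$, where $P=G$ and both embeddings of Theorem B are isomorphisms. Cyclic groups have trivial multiplier, so Lemma \ref{lem:schur} shows that the multiplier of an elementary abelian $p$-group of rank $r$ is elementary abelian of rank $\binom r2$.

\medskip
\noindent{\bf Example 1.} An extraspecial group $G$ of order $p^{2n+1}$, with $n\ge2$, is a central product of extraspecial groups of orders $p^3$ and $p^{2n-1}$. Here $A=Z$ has order $p$, so $P=G$. By Theorem A, $\M(G)$ is elementary abelian of rank $\binom{2n}{2}-1=2n^2-n-1$. As observed in \cite{HVY}, this recovers \cite[Corollary 3.2]{BE}.

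\medskip
\noindent{\bf Example 2.} Write an extraspecial group $X$ of order $p^5$ as a central product of extraspecial groups $X_1$ and $X_2$ of order $p^3$, and let $C_p$ be cyclic of order $p$. Take $G=X\times C_p$, $H=X_1\times C_p$ and $K=X_2\times C_p$. Then $Z=X'$, $A=Z\times C_p$ and $P\cong X\times C_p\times C_p$. The lower bound in Theorem B is elementary abelian of rank $(1+1-1)+4=5$. By Example 1 and Lemma \ref{lem:schur}, the groups $\M(G)$ and $\M(P)$ are elementary abelian of ranks $5+4=9$ and $5+1+8=14$. Both embeddings are therefore proper.

\end{document}
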